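\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sig}{\varsigma}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\mx}{\langle\underline x\rangle}
\newcommand{\uX}{\underline X}
\newcommand{\uJ}{\underline J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}

\title[Hilbert's 17th problem for state polynomials]
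{State polynomials and Hilbert's 17th problem: a direct reduction to Artin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Klep, Magron, Vol\v{c}i\v{c} and Wang
that a state polynomial is nonnegative on matrices exactly when it is a quotient of sums
of products of states of hermitian squares. Their bound on the size of the matrices and
their extension to operators are included. Gram--Schmidt orthogonalization is used to
write the formal state symbols as moments of symmetric matrices over a rational function
field. Both directions of the theorem follow from this identity. The only result quoted
is Artin's theorem on ordinary polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns global positivity of \emph{state polynomials}, i.e., real polynomials
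in commuting symbols $\sig(w)$ indexed by the words $w$ in noncommuting (nc) variables
$x_1,\dots,x_n$. Given self-adjoint operators $\uX=(X_1,\dots,X_n)$ and a state
$\lambda$, the symbol $\sig(w)$ stands for the number $\lambda(w(\uX))$. Klep, Magron,
Vol\v{c}i\v{c} and Wang \cite{KMVW} introduced these objects to study nonlinear Bell
inequalities. Their first main result, and the subject of this paper, is a state version
of Artin's solution \cite{Art} to Hilbert's 17th problem. (Their archimedean
Positivstellensatz is independent of it and is not treated here.)

Several related results are known. For nc polynomials without state symbols, Helton
\cite{Hel} and McCullough \cite{McC} showed that sums of hermitian squares account for
all positivity. For trace polynomials on matrices of a fixed size, certificates with
denominators go back to Procesi and Schacher \cite{PS}, and were extended to
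semialgebraic sets by Klep, \v{S}penko and Vol\v{c}i\v{c} \cite{KSV}. Klep, Pascoe and
Vol\v{c}i\v{c} \cite{KPV} treated one matrix variable of arbitrary size. They apply the
Krivine--Stengle Positivstellensatz to the set where a Hankel matrix is positive
semidefinite, and then certify the inequalities defining this set by means of \cite{KSV}.
The Krivine--Stengle Positivstellensatz also underlies the pseudo-moment version in
\cite{KMV}. More recently, Debus and Schabert \cite{DS} gave an elementary reduction to
classical Positivstellens\"atze for normalized symmetric functions, which is again a
one-variable setting.

The proof in \cite{KMVW}, also outlined in the survey \cite[Section 4.1]{HMV}, is the
only earlier one we know for state polynomials in several variables. It follows the plan
of \cite{KPV} and imports four results: the Krivine--Stengle Positivstellensatz; the
tracial Positivstellensatz \cite[Theorem 4.13]{KSV}, for the principal minors of the
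Hankel matrix; the existence and matrix realization of strictly positive functionals from
\cite{HKM}; and Procesi's theorem on trace identities \cite{Pro}, to find a point where a
denominator does not vanish.

\subsection*{Contributions and main results}

We deduce the following statement from Artin's theorem by linear algebra.

\begin{thmA}[{Theorem \ref{t:main}; \cite[Theorems A and 4.3]{KMVW}}]\label{t:A}
Let $a$ be a state polynomial involving only words of length at most $2m+1$, and let
$K=1+n+\cdots+n^m$. If $a$ is nonnegative on symmetric $K\times K$ matrices and vector
states, then $a=p/q$, where $p$ and $q\ne0$ are sums of products of elements
$\sig(hh^\star)$ with $h$ an nc state polynomial. Conversely, a state polynomial of this
form is nonnegative on all bounded self-adjoint operators and all states.
\end{thmA}

The idea is to orthogonalize the words of length at most $m$ with respect to the formal
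state $\sig$ itself. The squared norm produced by a word $w$ equals $\sig(w^\star w)$ plus
an expression free of that symbol. So the squared norms can serve as independent
variables, and after adjoining their square roots one still has a rational function
field. Over this field, the compressed operators of multiplication by $x_j$ are symmetric
matrices $J_j$ with
\[
\sig(w)=w(J_1,\dots,J_n)_{11}\qquad\text{for }|w|\le 2m+1.
\]
This is shown in Section \ref{sec:model}. It makes a nonnegative state polynomial into a
nonnegative rational function, which is a sum of squares by Artin's theorem. Discarding
the terms that contain a square root leaves the certificate (Section \ref{sec:h17}).

Thus Hankel minors, the tracial Positivstellensatz, trace identities and the existence of
strictly positive functionals are no longer needed, and Artin's theorem takes the place of
the stronger Krivine--Stengle Positivstellensatz. This remaining input is itself a
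consequence of Theorem \ref{t:A} (Remark \ref{r:artin}), so every proof must use it or
reprove it. The argument also names $K-1$ explicit weights whose products suffice in all
certificates for a given $m$; see \eqref{e:cert}.

The individual tools are not new. For real or complex valued functionals, orthogonal
polynomials in nc variables and their Jacobi matrices were studied by Constantinescu
\cite{Con} and by Banks and Constantinescu \cite{BC}, whose Favard theorem expresses the
freedom of the Jacobi parameters. The compression in Proposition \ref{p:model} is the
truncated Gelfand--Naimark--Segal construction, as in \cite{McC} and
\cite[Proposition 2.5]{HKM}. An orthogonal polynomial certifies a $3\times3$ Hankel
determinant in the opening example of \cite{KPV}. Diagonalizing a form over a function
field is a familiar route to the matrix version of Artin's theorem, and removing square
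roots by comparing coefficients is a standard step in Artin--Schreier theory. The passage
along a segment in the converse direction is taken from \cite{KMVW}. The contribution here
is to run the construction once, on the formal state, and to use the rationality of the
resulting field.

\section{Preliminaries}\label{sec:prelim}

We fix the notation, which follows \cite{KMVW}, and state the one theorem that is quoted.

\subsection{State polynomials}

Let $\mx$ be the set of words in $x_1,\dots,x_n$, including the empty word $1$. Write
$|w|$ for the length of a word $w$ and $w^\star$ for its reverse. The ring $\sS$ of
\emph{state polynomials} is the real polynomial ring with one indeterminate
$\sig(w)=\sig(w^\star)$ for each set $\{w,w^\star\}$ with $w\neq1$. It is graded by
$\deg\sig(w)=|w|$, and we put $\sig(1)=1$.

For a commutative ring $R\supseteq\sS$, extend $\star$ and $\sig$ by $R$-linearity to the
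free algebra $R\mx$. Then
\[
\ip{f}{g}=\sig(g^\star f)
\]
is a symmetric $R$-bilinear form on $R\mx$, and $\ip{x_jf}{g}=\ip{f}{x_jg}$. Elements of
$\sS\mx$ are called \emph{nc state polynomials}. Let $\Omega\subseteq\sS$ consist of all
sums of products of elements $\sig(hh^\star)$ with $h\in\sS\mx$. It contains
$c^2=\sig(cc^\star)$ for each $c\in\sS$.

\subsection{Evaluations}\label{ss:eval}

Call a linear functional $L:\R\mx\to\R$ \emph{positive} if $L(1)=1$, and
$L(f^\star)=L(f)$ and $L(ff^\star)\ge0$ for all $f$. Positive functionals form a convex
set. For $a\in\sS$, the number $a(L)$ is obtained by substituting $L(w)$ for $\sig(w)$.
This substitution turns $h\in\sS\mx$ into some $f\in\R\mx$, and turns $\sig(hh^\star)$
into $L(ff^\star)$. Hence
\begin{equation}\label{e:easy}
p(L)\ge0\qquad\text{for all }p\in\Omega\text{ and all positive }L.
\end{equation}

Let $\cH$ be a real Hilbert space. A \emph{state} is a linear functional $\lambda$ on the
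bounded operators $\cB(\cH)$ with $\lambda(I)=1$, $\lambda(Y^*)=\lambda(Y)$ and
$\lambda(YY^*)\ge0$. It is a \emph{vector state} if $\lambda(Y)=\ip{Yv}{v}_{\cH}$ for a
unit vector $v$. A state $\lambda$ and a tuple $\uX\in\cB(\cH)^n$ of self-adjoint
operators give the positive functional $L(f)=\lambda(f(\uX))$, and we write
$a(\lambda;\uX)=a(L)$.

\subsection{Artin's theorem}

\begin{theorem}[Artin \cite{Art}]\label{t:artin}
If $f\in\R(z_1,\dots,z_N)$ is defined and nonnegative outside the real zero set of some
nonzero polynomial, then $f$ is a sum of squares in $\R(z_1,\dots,z_N)$.
\end{theorem}

The theorem is usually stated for everywhere nonnegative polynomials. The two forms are
equivalent: if $f=p/q$, then $pq\ge0$ on $\R^N$ by continuity, and $f=pq/q^2$.

\section{A matrix model for the formal state}\label{sec:model}

In this section we realize the symbols $\sig(w)$ as moments of symmetric matrices over a
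rational function field (Proposition \ref{p:model}).

Fix $m\ge0$. List the words of length at most $m$ in order of nondecreasing length as
$w_1=1,w_2,\dots,w_K$; thus $K=1+n+\cdots+n^m$. The symbols
\[
s_i=\sig(w_i^\star w_i),\qquad 2\le i\le K,
\]
are distinct indeterminates of $\sS$. Let $\mathbf y$ be the set of all the other
indeterminates, and put
\[
F_1=\R(\mathbf y),\qquad F_i=F_{i-1}(s_i)\quad\text{for }2\le i\le K.
\]
Then $F=F_K$ is the field of fractions of $\sS$.

\begin{lemma}\label{l:gs}
There are pairwise orthogonal $p_1=1,p_2,\dots,p_K\in F\mx$ such that, with
$\delta_i=\ip{p_i}{p_i}$,
\[
p_i\in w_i+\spn_{F_{i-1}}\{w_1,\dots,w_{i-1}\}
\quad\text{and}\quad
\delta_i\in s_i+F_{i-1}
\qquad\text{for }i\ge2.
\]
In particular, $\delta_i\neq0$ and $F_i=F_{i-1}(\delta_i)$.
\end{lemma}

\begin{proof}
Let $i\ge2$. We claim that
\begin{equation}\label{e:fresh}
\ip{w_j}{w_k}\in F_{i-1}\qquad\text{if } j,k\le i\text{ and }(j,k)\neq(i,i).
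\end{equation}
Otherwise $\sig(w_k^\star w_j)=s_l$ for some $l\ge i$. As $w_l^\star w_l$ is its own
reverse, this means $w_k^\star w_j=w_l^\star w_l$. Since $|w_j|,|w_k|\le|w_l|$, all three
words have the same length. So $j=k=l$, which forces $j=k=i$, a contradiction.

Now $\delta_1=1$. Suppose $p_1,\dots,p_{i-1}$ have been constructed. Their coefficients
and the nonzero elements $\delta_1,\dots,\delta_{i-1}$ lie in $F_{i-1}$. The polynomial
\[
p_i=w_i-\sum_{j<i}\frac{\ip{w_i}{p_j}}{\delta_j}\,p_j
\]
is orthogonal to $p_1,\dots,p_{i-1}$, and has coefficients in $F_{i-1}$ by
\eqref{e:fresh}. Expand $\ip{p_i}{p_i}$ in terms of the $\ip{w_j}{w_k}$. One term is
$\ip{w_i}{w_i}=s_i$, and the others lie in $F_{i-1}$ by \eqref{e:fresh}.
\end{proof}

Put $t_1=1$, choose square roots $t_i$ of $\delta_i$ for $i\geq2$ in an algebraic closure
of $F$, and let $E=F(t_2,\dots,t_K)$. For $A\subseteq\{2,\dots,K\}$ write
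$t_A=\prod_{i\in A}t_i$ and $\delta_A=\prod_{i\in A}\delta_i$.

\begin{proposition}\label{p:model}
\leavevmode
\begin{enumerate}[\rm (a)]
\item $E$ is the field of real rational functions in the independent variables
$\mathbf y,t_2,\dots,t_K$, and the $t_A$ form a basis of $E$ over $F$.
\item There is a tuple $\uJ=(J_1,\dots,J_n)$ of symmetric $K\times K$ matrices over $E$
such that $\sig(w)=w(\uJ)_{11}$ whenever $|w|\le2m+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma \ref{l:gs}, $F=F_1(t_2^2,\dots,t_K^2)$, so $E=F_1(t_2,\dots,t_K)$. These
$K-1$ generators are algebraically independent over $F_1$, because $E$ contains the $K-1$
algebraically independent elements $s_2,\dots,s_K$. The $t_A$ span $E$ over $F$ since
$t_i^2\in F$. They are linearly independent, as one sees by clearing denominators and
sorting monomials in the $t_i$ by the parities of their exponents.

(b) The elements $e_i=p_i/t_i$ form an orthonormal basis of
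$V=\spn_E\{w_1,\dots,w_K\}$, and $e_1=1$. Define $J_j:V\to V$ by
\[
J_jf=\sum_{i=1}^K\ip{x_jf}{e_i}\,e_i.
\]
Then $\ip{J_jf}{g}=\ip{x_jf}{g}$ for $f,g\in V$. So $J_j$ is self-adjoint, and its matrix
in the basis $(e_i)_i$ is symmetric. Also $J_jf=x_jf$ whenever $x_jf\in V$, and hence
$v(\uJ)e_1=v$ for all words $v$ with $|v|\le m$. A nonempty word $w$ with $|w|\le2m+1$
factors as $w=u^\star x_jv$ with $|u|,|v|\le m$, and
\[
w(\uJ)_{11}=\ip{J_j\,v(\uJ)e_1}{u(\uJ)e_1}=\ip{J_jv}{u}=\ip{x_jv}{u}=\sig(w).
\]
For $w=1$ both sides equal $1$.
\end{proof}

For $a\in\sS$, substituting $w(\uX)_{11}$ for $\sig(w)$ gives an ordinary real polynomial
$\hat a$ in the entries of $n$ symmetric $K\times K$ matrices $\uX$. For real $\uX$ we have
$\hat a(\uX)=a(\lambda;\uX)$, where $\lambda$ is the vector state $Y\mapsto Y_{11}$.
Proposition \ref{p:model}(b) says that
\begin{equation}\label{e:key}
a=\hat a(\uJ)\qquad\text{if $a$ involves only words of length at most }2m+1.
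\end{equation}

\begin{corollary}\label{c:nonzero}
For every nonzero $q\in\sS$ there is a positive functional $L$ with $q(L)\neq0$.
\end{corollary}

\begin{proof}
Take $m$ so large that \eqref{e:key} applies to $q$. Then $\hat q(\uJ)=q\neq0$. So
$\hat q$ is a nonzero real polynomial, and $\hat q(\uX)\neq0$ for some real symmetric
$\uX$. Let $L(f)=f(\uX)_{11}$.
\end{proof}

\section{Hilbert's 17th problem via the matrix model}\label{sec:h17}

We can now prove Theorem \ref{t:A}. The choice $m=\lfloor\frac{\deg a}{2}\rfloor$ is
always admissible below. For it, $m+1=\lceil\frac{1+\deg a}{2}\rceil$, and $K$ is the
matrix size in \cite[Theorem 4.3]{KMVW}.

\begin{theorem}\label{t:main}
Let $a\in\sS$ involve only words of length at most $2m+1$, and let $K=1+n+\cdots+n^m$.
The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $a(\lambda;\uX)\ge0$ for all tuples $\uX$ of real symmetric $K\times K$ matrices and
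all vector states $\lambda$;
\item $a(\lambda;\uX)\ge0$ for all tuples $\uX$ of real symmetric matrices of any size and
all states $\lambda$;
\item $a(\lambda;\uX)\ge0$ for all tuples $\uX$ of bounded self-adjoint operators on
$\ell^2$ and all states $\lambda$;
\item $a=p/q$ for some $p,q\in\Omega$ with $q\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i) is trivial. For (iii)$\Rightarrow$(i), view $\R^K$ as a subspace of
$\ell^2$ and extend the matrices by zero.

(i)$\Rightarrow$(iv) By Proposition \ref{p:model}(a), the entries of $\uJ$ are real
rational functions in finitely many independent variables. At each real point $\xi$ where
their denominators do not vanish, $\uJ(\xi)$ is a tuple of real symmetric $K\times K$
matrices, so $\hat a(\uJ(\xi))\ge0$. By \eqref{e:key} and Theorem \ref{t:artin},
\[
a=\hat a(\uJ)=g_1^2+\cdots+g_r^2\qquad\text{for some }g_k\in E.
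\]
Write $g_k=\sum_Ag_{k,A}\,t_A$ with $g_{k,A}\in F$. We have
$t_At_B=\delta_{A\cap B}\,t_{A\triangle B}$, where $\triangle$ is the symmetric
difference. Since $a\in F$, comparing the coefficients of $t_\emptyset=1$ gives
\begin{equation}\label{e:cert}
a=\sum_{k=1}^r\ \sum_{A\subseteq\{2,\dots,K\}}g_{k,A}^2\,\delta_A .
\end{equation}
The set $\{p/q\colon p,q\in\Omega,\ q\neq0\}$ is closed under sums and products. It
contains $\ip{f}{f}$ for every $f\in F\mx$: if $c\in\sS$ is a common denominator of the
coefficients of $f$ and $h=cf^\star$, then $\ip{f}{f}=\sig(hh^\star)/c^2$. In particular
it contains each $g_{k,A}^2$ and each $\delta_i$, and therefore it contains $a$.

(iv)$\Rightarrow$(ii),\,(iii) It suffices to show that $a(L_0)\ge0$ for every positive
functional $L_0$. By Corollary \ref{c:nonzero} there is a positive $L_1$ with
$q(L_1)\neq0$. For $\varepsilon\in[0,1]$ the functional
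$L_\varepsilon=(1-\varepsilon)L_0+\varepsilon L_1$ is positive, and $q(L_\varepsilon)$ is a
nonzero polynomial in $\varepsilon$. By \eqref{e:easy},
\[
a(L_\varepsilon)=\frac{p(L_\varepsilon)}{q(L_\varepsilon)}\ge0
\]
for all but finitely many $\varepsilon\in[0,1]$. By continuity, $a(L_0)\ge0$.
\end{proof}

The proof is now complete. We close with a remark on its one quoted input, and with two
examples.

\begin{remark}\label{r:artin}
Theorem \ref{t:main} implies Artin's theorem. Let $f\in\R[z_1,\dots,z_n]$ be nonnegative.
Then $a=f(\sig(x_1),\dots,\sig(x_n))$ satisfies (i), so $qa=p$ with $p,q\in\Omega$ and
$q\neq0$. For a large enough matrix size, $\hat q\neq0$ by \eqref{e:key}. The substitution
$b\mapsto\hat b$ sends $\sig(hh^\star)$ to $(MM^{\mathsf T})_{11}$ for a polynomial matrix
$M$, so $\hat p$ and $\hat q$ are sums of squares of polynomials. Moreover, $\hat a$ is $f$
evaluated at the upper left entries of $X_1,\dots,X_n$. Give all other entries real values
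for which $\hat q$ remains a nonzero polynomial. Then $f=\hat p\hat q/\hat q^2$ is a sum of
squares of rational functions.
\end{remark}

\begin{example}
Let $n=m=1$, and write $x=x_1$ and $\mu=\sig(x)$. Then $p_2=x-\mu$, and
$\delta_2=\sig(x^2)-\mu^2$ is the formal variance. With $t=t_2$, the matrix of Proposition
\ref{p:model} is
\[
J_1=\begin{pmatrix}\mu&t\\[1mm] t&\dfrac{\sig(x^3)-\mu^3}{t^2}-2\mu\end{pmatrix}.
\]
In the variables $\mu,t$, the state polynomial $a=\sig(x^2)^3-\sig(x)^6$ is the sum of
squares
\[
a=(t^2+\mu^2)^3-\mu^6=(t^3)^2+3(\mu t^2)^2+3(\mu^2t)^2,
\]
and \eqref{e:cert} reads $a=3(\mu\delta_2)^2+(\delta_2^2+3\mu^4)\,\delta_2$ with
$\delta_2=\sig\big((x-\mu)^2\big)$.
\end{example}

\begin{example}
Orthogonalization also shortens explicit certificates. The state polynomial $a$ of
\cite[Example 4.4]{KMVW} is the Gram determinant of $x_1,x_2,x_1x_2$. Orthogonalizing these
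words and clearing denominators gives $x_1$ and
\[
g=\sig(x_1^2)x_2-\sig(x_1x_2)x_1,\qquad
h=\det\begin{pmatrix}
\sig(x_1^2)&\sig(x_1x_2)&\sig(x_1^2x_2)\\
\sig(x_1x_2)&\sig(x_2^2)&\sig(x_2x_1x_2)\\
x_1&x_2&x_1x_2
\end{pmatrix}.
\]
Pairing the last row with each of the three words shows that $\ip{h}{x_1}=\ip{h}{x_2}=0$
and $\ip{h}{x_1x_2}=a$. The coefficient of $x_1x_2$ in $h$ is
$\Delta=\sig(x_1^2)\sig(x_2^2)-\sig(x_1x_2)^2$, so $\ip{h}{h}=\Delta a$. Likewise
$\ip{g}{g}=\sig(x_1^2)\Delta$. Therefore
\[
a=\frac{\sig(x_1^2)\,\sig(h^\star h)}{\sig(g^\star g)}.
\]
\end{example}

\end{document}
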